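\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hK}{\widehat{\mathsf K}}
\newcommand{\Ka}{\mathsf K_\alpha}
\newcommand{\La}{\mathsf L_\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conditional thinning at the hard edge]{A short proof of hard edge universality for conditionally thinned Laguerre-type ensembles}
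\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molag, Silva and Zhang showed that the correlation kernel of a conditionally thinned Laguerre-type ensemble has a universal limit at the hard edge, which is built from a solution of a nonlocal equation. We give a short proof. The thinned kernel is a Neumann series in the undeformed one, with a ratio that stays away from one, so the classical Bessel asymptotics of the undeformed polynomials are enough. The nonlocal equation follows from two identities for the resolvent of the Bessel kernel.

We obtain an error $\Boh(n^{-2})$ under weaker assumptions on the symbol. We also find an explicit term of order $\alpha/n$ that has to be added to the original statement, or absorbed in the scaling, when $\alpha\neq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The smallest eigenvalues of many large positive definite random matrices are described by the Bessel point process \cite{For,Van}, whose gap probabilities are governed by the Painlev\'e V equation \cite{TW}. Gap probabilities are the simplest multiplicative statistics. Smoother ones have been much studied since they were found to describe, at the soft edge, a solution of the KPZ equation \cite{ACQ,BG}. They lead to nonlocal versions of the Painlev\'e equations, which Ruzza \cite{Ruz} derived for the Bessel process.

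Weighting a point process by a multiplicative statistic produces a new process. Claeys and Glesner \cite{CGl} interpreted it as the result of thinning the particles and conditioning on the event that none is lost. For orthogonal polynomial (OP) ensembles, the scaling limit of its kernel was computed at a soft edge in \cite{GS}, in the bulk in \cite{CACSS}, and at a hard edge by Molag, Silva and Zhang \cite{MSZ}. The proof in \cite{MSZ} applies the Deift--Zhou method to the deformed weight. It requires a new model Riemann--Hilbert problem (RHP) with nonconstant jumps, a vanishing lemma, a nonlocal Lax pair, and three asymptotic analyses of the model problem.

In this paper we prove the hard edge theorem without any of these steps. The point is that the probability $w$ of losing a particle is bounded by a constant $\rho<1$ that does not depend on the number of particles. Since the undeformed kernel $K$ is an orthogonal projection, the series
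\[
K+KwK+KwKwK+\cdots
\]
for the conditional kernel converges at the rate $\rho^k$. An estimate for $K$ therefore passes to the conditional kernel with no loss. In the limit $K$ is the Bessel kernel. Its derivative in the scale parameter has rank one and its commutator with the position operator has rank two, and these two facts give the nonlocal equation.

The only large $n$ result that we import is the classical first order Bessel asymptotics for the \emph{undeformed} weight, stated as Proposition~\ref{prop:classical}. It does not involve the thinning, and it rests on the standard part of the steepest descent analysis, which \cite{MSZ} needs as well. We use no result of \cite{MSZ}.

The ingredients have a history. The resolvent formula for conditional kernels is from \cite{CGl}, and goes back to \cite{BS} for gaps. The idea of deducing deformed universality from undeformed universality is due to Claeys and Silva \cite{CS}, who obtain weak convergence of the processes, without kernel asymptotics or a rate. Our resolvent identities follow the method of \cite{IIKS,TW}. That a change of spectral measure produces a new Schr\"odinger potential, given by a Fredholm determinant, is the theory of Gelfand and Levitan \cite{GL,Dys}. Finally, the $1/n$ correction to the undeformed kernel on bounded sets, and the shift of scale that removes it, were found by Bornemann \cite{Bor} for the Laguerre ensemble (see also \cite{EGP,PS}) and by Liu, Mao and Zhang \cite{LMZ} for general potentials. We rederive this correction because we need it on a growing interval.

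\section{Statement of results}

Fix $\alpha>-1$ and an integer $m\geq1$. We consider $n$ particles on $(0,\infty)$ with joint density proportional to
\begin{equation}\label{eq:model}
\prod_{i<j}(y_i-y_j)^2\prod_{j=1}^n\sigma_n(y_j)\,y_j^\alpha\ee^{-nV(y_j)},
\qquad \sigma_n(y):=\frac1{1+\ee^{-s-n^{2m}Q(y)}},\quad s\in\R .
\end{equation}
The OP ensemble with weight $\omega$ and orthonormal polynomials $p_j$ has the correlation kernel $\sqrt{\omega(y)\omega(z)}\sum_{j<n}p_j(y)p_j(z)$. We denote this kernel by $\hK_n(y,z\mid s)$ for the ensemble \eqref{eq:model}, and by $\hK_n(y,z\mid\infty)$ for the undeformed ensemble, in which $\sigma_n\equiv1$.

\begin{assumption}\label{as:V}
The potential $V$ is a nonconstant real polynomial with positive leading coefficient, and it is one-cut regular with a hard edge. That is, its equilibrium measure on $[0,\infty)$ is
\[
\mathrm d\mu_V(y)=h_V(y)\sqrt{\frac{a-y}{y}}\dd y,\qquad 0<y<a,
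\]
where $h_V$ is a polynomial that is positive on $[0,a]$, and the Euler--Lagrange inequality is strict on $(a,\infty)$.
\end{assumption}

\begin{assumption}\label{as:Q}
The function $Q$ is continuous and positive on $(0,\infty)$, and for some $t>0$ it satisfies $Q(y)=ty^m(1+\Boh(y))$ as $y\to0$.
\end{assumption}

Assumption~\ref{as:V} is the one made in \cite{MSZ}. Assumption~\ref{as:Q} is weaker than its counterpart there, since we need neither analyticity nor a growth bound. We first describe the limit, in terms of the symbol
\[
\sigma(\lambda)=\sigma(\lambda\mid s):=\frac1{1+\ee^{-s-\lambda^m}} .
\]

\begin{theorem}\label{thm:Phi}
There is a function $\Phi(\zeta)=\Phi(\zeta\mid s,x)$ of $\zeta\in\R\setminus\{0\}$, $s\in\R$ and $x>0$, given by \eqref{eq:defPhi} below, that solves
\begin{equation}\label{eq:nonlocal}
\partial_x^2\Phi=\left(\zeta+\frac{4\alpha^2-1}{4x^2}+\frac{2\ee^{-\pi\ii\alpha}}{\pi}\int_s^\infty\!\!\int_{-\infty}^0(\Phi\,\partial_x\Phi)(\xi\mid s',x)\,\partial_{s'}\sigma(-\xi\mid s')\dd\xi\dd s'\right)\Phi
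\end{equation}
and has the following behavior. Set $\vartheta:=x|\zeta|^{1/2}-\frac{\pi\alpha}2-\frac\pi4$ and
\begin{equation}\label{eq:p}
\mathsf p:=-\frac{4\alpha^2-1}{8x}+\frac{\ee^{-\pi\ii\alpha}}{2\pi}\int_s^\infty\!\!\int_{-\infty}^0\Phi(\xi\mid s',x)^2\,\partial_{s'}\sigma(-\xi\mid s')\dd\xi\dd s'.
\end{equation}
For fixed $s$ and $x$,
\begin{align}
\Phi(\zeta)&=\frac{\zeta^{-1/4}}{\sqrt2}\,\ee^{x\zeta^{1/2}}\left(1+\mathsf p\,\zeta^{-1/2}+\Boh(\zeta^{-1})\right),&&\zeta\to+\infty,\label{eq:plus}\\
\Phi(\zeta)&=\sqrt2\,\ee^{\pi\ii\alpha/2}|\zeta|^{-1/4}\left(\cos\vartheta+\mathsf p\,|\zeta|^{-1/2}\sin\vartheta+\Boh(\zeta^{-1})\right),&&\zeta\to-\infty.\label{eq:minus}
\end{align}
As $x\to0^+$, uniformly for $\zeta\neq0$ and $s\geq s_0$ with any fixed $s_0\in\R$,
\begin{equation}\label{eq:smallx}
\Phi(\zeta)=\sqrt{\pi x}\,I_\alpha(x\zeta^{1/2})+\Boh\big(\ee^{-s}x^{2\alpha+2}M_x(\zeta)\big).
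\end{equation}
Here the boundary value from above is taken for $\zeta<0$, and $M_x$ is the envelope of the main term: with $\tau:=x|\zeta|^{1/2}$,
\[
M_x(\zeta):=\sqrt x\,I_\alpha(\tau)\quad\text{for }\zeta>0,\qquad M_x(\zeta):=\sqrt x\,\tau^\alpha(1+\tau)^{-\alpha-1/2}\quad\text{for }\zeta<0 .
\]
\end{theorem}

For $u,v>0$ write $\lambda=4u/x^2$ and $\nu=4v/x^2$. The limiting kernel of \cite{MSZ} is
\begin{equation}\label{eq:Kalpha}
\Ka(u,v\mid s,x):=\ee^{-\pi\ii\alpha}\sqrt{\sigma(\lambda)\sigma(\nu)}\;\frac{\Phi(-\lambda)\,(\partial_x\Phi)(-\nu)-\Phi(-\nu)\,(\partial_x\Phi)(-\lambda)}{2\pi(u-v)},
\end{equation}
extended to the diagonal by continuity. We also need the rank one kernel
\[
\Ka^{(1)}(u,v\mid s,x):=\frac{\ee^{-\pi\ii\alpha}}{\pi x}\sqrt{\sigma(\lambda)\sigma(\nu)}\;\Phi(-\lambda)\Phi(-\nu).
\]
The parameters of the model enter through
\begin{equation}\label{eq:constants}
c_V:=\pi^2a\,h_V(0)^2,\quad x:=\Big(\frac{4c_V}{t^{1/m}}\Big)^{1/2},\qquad
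c_n:=c_V\Big(1+\frac{\alpha}{2n\sqrt{ac_V}}\Big)^2,\quad x_n:=\Big(\frac{4c_n}{t^{1/m}}\Big)^{1/2}.
\end{equation}
The constants $c_V$ and $x$ are those of \cite{MSZ}.

\begin{theorem}\label{thm:kernel}
Let Assumptions~\ref{as:V} and \ref{as:Q} hold and fix $s_0\in\R$. As $n\to\infty$,
\begin{align}
\frac1{c_nn^2}\hK_n\Big(\frac u{c_nn^2},\frac v{c_nn^2}\,\Big|\,s\Big)&=\Ka(u,v\mid s,x_n)+\Boh\Big(\frac{(uv)^{\alpha/2}}{n^2}\Big),\label{eq:main1}\\
\frac1{c_Vn^2}\hK_n\Big(\frac u{c_Vn^2},\frac v{c_Vn^2}\,\Big|\,s\Big)&=\Ka(u,v\mid s,x)+\frac{\alpha\,\Ka^{(1)}(u,v\mid s,x)}{n\sqrt{ac_V}}+\Boh\Big(\frac{(uv)^{\alpha/2}}{n^2}\Big),\label{eq:main2}
\end{align}
uniformly for $u,v$ in bounded subsets of $(0,\infty)$ and for $s\geq s_0$.
\end{theorem}

The same estimates control the multiplicative statistic $\mathsf L_n(s):=\mathbb E\prod_j\sigma_n(y_j)$ of the undeformed ensemble. Define $\La$ by
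\[
\log\La(s,x):=-\int_s^\infty\!\!\int_0^\infty\Ka(u,u\mid s',x)\,\partial_{s'}\log\sigma(4u/x^2\mid s')\dd u\dd s' .
\]

\begin{corollary}\label{cor:L}
We have $\partial_x\log\La=-\mathsf p-\frac{4\alpha^2-1}{8x}$. Under the assumptions of Theorem~\ref{thm:kernel}, uniformly for $s\geq s_0$,
\[
\log\mathsf L_n(s)=\log\La(s,x_n)+\Boh(\ee^{-s}n^{-2})=\log\La(s,x)+\Boh(\ee^{-s}n^{-1}).
\]
\end{corollary}

Corollary~\ref{cor:L} contains \cite[Theorem~2.6]{MSZ}. Theorems~\ref{thm:Phi} and \ref{thm:kernel} are Theorems~2.3 and~2.4 of \cite{MSZ}, with the corrections explained in the next two remarks.

\begin{remark}
In \cite[Theorem~2.4]{MSZ}, formula \eqref{eq:main2} is stated without the term of order $1/n$, with the error $\Boh(\ee^{-s}n^{-\kappa}+n^{-2})$ for any $\kappa\in(0,2)$. For $\alpha=0$, Theorem~\ref{thm:kernel} proves this and also allows $\kappa=2$. For $\alpha\neq0$ the limit is right but that error bound is false, because $\Ka^{(1)}\not\equiv0$ by \eqref{eq:minus}. The bound becomes true, again with $\kappa=2$, in either of the forms \eqref{eq:main1} and \eqref{eq:main2}. The term is lost in \cite[Section~7.1]{MSZ}, where an error matrix is conjugated by $\operatorname{diag}(n^{1/2},n^{-1/2})$ without a change in its order. As a check, for $s\to+\infty$ our term becomes $\alpha J_\alpha(2\sqrt u)J_\alpha(2\sqrt v)/(n\sqrt{ac_V})$, in agreement with \cite{Bor} and \cite[Theorem~2.5]{LMZ}.
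\end{remark}

\begin{remark}
The terms with $\mathsf p$ in \eqref{eq:plus} and \eqref{eq:minus} are omitted in \cite[Theorem~2.3]{MSZ}, although they also follow from the matrix expansion in \cite[Section~3.3]{MSZ}. The behavior as $x\to0^+$ is stated there with the relative error $\Boh(x^{2\alpha+2}(1+\tau))$, for all $\zeta\ne0$ and $s\in\R$, while the proof in \cite[Section~4.3]{MSZ} assumes $s\geq s_0$. Formula \eqref{eq:smallx} gives the relative error $\Boh(x^{2\alpha+2})$ for $s\ge s_0$, except when $\zeta<0$ and $\tau$ approaches a positive zero of $J_\alpha$. Both restrictions are necessary, see Remark~\ref{rem:sharp}.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:limit} constructs $\Phi$ and proves Theorem~\ref{thm:Phi}. Section~\ref{sec:undeformed} contains two estimates for the undeformed kernel. Section~\ref{sec:conclusion} combines them to prove Theorem~\ref{thm:kernel} and Corollary~\ref{cor:L}.

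\subsection*{About the notation}
We fix $s_0\in\R$, take $s\geq s_0$, and set $\rho:=(1+\ee^{s_0})^{-1}<1$. The positive constants $C,c$ may change from line to line and never depend on $n$ or $s$. We write $(\cdot,\cdot)$ for the inner product of $L^2(0,\infty)$ and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. An integral operator and its kernel are denoted by the same letter. The facts about Bessel functions that we use are in \cite[Chapter~10]{DLMF}.

\section{The deformed Bessel kernel}\label{sec:limit}

\subsection{Deformation of a projection}\label{sec:projection}

Let $K$ be the real continuous kernel of an orthogonal projection on $L^2(0,\infty)$, so that
\begin{equation}\label{eq:CS}
K(\lambda,\nu)^2\leq K(\lambda,\lambda)K(\nu,\nu).
\end{equation}
Let $w$ be continuous, with $0\leq w\leq\rho$ and $\int_0^\infty w(\lambda)K(\lambda,\lambda)\dd\lambda<\infty$. Set
\begin{equation}\label{eq:Kw}
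A:=\sqrt w\,K\sqrt w,\qquad k_\nu:=\sqrt w\,K(\cdot,\nu),\qquad K^w(\lambda,\nu):=K(\lambda,\nu)+\big(k_\lambda,(1-A)^{-1}k_\nu\big).
\end{equation}
The operator $A$ is trace class and $0\leq A\leq\rho$. In particular $\|(1-A)^{-1}\|\leq(1-\rho)^{-1}$.

\begin{lemma}[cf.\ \cite{BS,CGl}]\label{lem:gram}
Let $K$ be the correlation kernel of an OP ensemble with weight $\omega$. Then the ensemble with weight $(1-w)\omega$ has the kernel $\sqrt{1-w}\,K^w\sqrt{1-w}$, and in the first ensemble $\mathbb E\prod_j(1-w(\lambda_j))=\det(1-A)$.
\end{lemma}

\begin{proof}
Let $\mathbf p=\sqrt\omega\,(p_0,\dots,p_{n-1})^T$ and $\mathbf W=\int w\,\mathbf p\mathbf p^T$, so that $0\leq\mathbf W\leq\rho$. The Gram matrix of the $p_j$ for the new weight is $\mathbf I-\mathbf W$. Hence the new kernel is $\mathbf p(\lambda)^T(\mathbf I-\mathbf W)^{-1}\mathbf p(\nu)$ times $\sqrt{(1-w(\lambda))(1-w(\nu))}$, and by Andr\'eief's identity the expectation is $\det(\mathbf I-\mathbf W)$. Now expand in powers of $\mathbf W$, using $\mathbf p(\lambda)^T\mathbf W^{j}\mathbf p(\nu)=(k_\lambda,A^{j-1}k_\nu)$ and $\tr\mathbf W^j=\tr A^j$ for $j\geq1$.
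\end{proof}

\subsection{Construction of $\Phi$}

In the rest of this section $x>0$ is a free variable and a prime denotes $\partial_x$. For real $\lambda\neq0$ let
\[
\phi(\lambda)=\phi_x(\lambda):=x^{\alpha+1/2}|\lambda|^{\alpha/2}F(x^2\lambda),\qquad F(z):=2^{-\alpha-1/2}\sum_{k\geq0}\frac{(-z/4)^k}{k!\,\Gamma(k+\alpha+1)} .
\]
This is $\sqrt{x/2}\,J_\alpha(x\sqrt\lambda)$ for $\lambda>0$ and $\sqrt{x/2}\,I_\alpha(x\sqrt{-\lambda})$ for $\lambda<0$. Bessel's equation reads
\[
\phi''=(U-\lambda)\phi,\qquad U:=\frac{4\alpha^2-1}{4x^2}.
\]
Integrating the derivative of a Wronskian gives the two usual forms of the Bessel kernel,
\begin{equation}\label{eq:B}
B_x(\lambda,\nu):=\int_0^x\phi_\xi(\lambda)\phi_\xi(\nu)\dd\xi=\frac{\phi(\lambda)\phi'(\nu)-\phi'(\lambda)\phi(\nu)}{\lambda-\nu}.
\end{equation}
Since the Hankel transform is unitary, the first form shows that $B_x$ is an orthogonal projection on $L^2(0,\infty)$; see for instance \cite[Section~2.1]{Ruz}.

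The entire function $F$ and its derivatives are $\Boh(\ee^{2\sqrt{|z|}})$. With $\eta(\lambda):=|\lambda|^{\alpha/2}\ee^{|\lambda|/8}$, it follows that for bounded $x$
\begin{equation}\label{eq:growth}
|\phi_x(\lambda)|\leq Cx^{\alpha+1/2}\eta(\lambda),\qquad|B_x(\lambda,\nu)|\leq Cx^{2\alpha+2}\eta(\lambda)\eta(\nu).
\end{equation}
For $x$ in a compact subset of $(0,\infty)$, these bounds persist when we multiply by polynomials in $\lambda,\nu$, or apply $\partial_x$, $\lambda\partial_\lambda$ and $\nu\partial_\nu$ any number of times. References to \eqref{eq:growth} include these variants.

From now on $w:=1-\sigma$. On $(0,\infty)$ we have $w\leq\rho$ and $w(\lambda)\leq\ee^{-s-\lambda^m}$. Let $X$ be the Banach space of real continuous functions on $\R\setminus\{0\}$ with finite norm $\|f\|_X:=\sup|f|/\eta$, and set
\[
\langle f,g\rangle:=\int_0^\infty fg\,w\dd\lambda,\qquad(\cB f)(\lambda):=\langle B_x(\lambda,\cdot),f\rangle=\int_0^x\phi_\xi(\lambda)\langle\phi_\xi,f\rangle\dd\xi .
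\]
Then $|\langle f,g\rangle|\leq C\ee^{-s}\|f\|_X\|g\|_X$, and by \eqref{eq:growth} the operator $\cB$ is bounded from $L^2(w\dd\lambda)$ to $X$. On $L^2(w\dd\lambda)$ it is unitarily equivalent to $\sqrt wB_x\sqrt w$, so $0\leq\cB\leq\rho$ there. Therefore $\|\cB^k\|_{X\to X}\leq C\rho^{k}$, and
\[
\cS:=(1-\cB)^{-1}=\sum_{k\geq0}\cB^k
\]
is bounded on $X$, uniformly for bounded $x$ and $s\geq s_0$. It is symmetric for $\langle\cdot,\cdot\rangle$. By \eqref{eq:growth}, $\cB$ is smooth in $(s,x)$ in the operator norm of $X$, and hence so is $\cS$. This justifies the differentiations below. We define
\[
\psi:=\cS\phi,\qquad\chi:=\cS\phi',\qquad r:=\langle\psi,\phi\rangle,\qquad R_x(\cdot,\nu):=\cS B_x(\cdot,\nu),
\]
and
\begin{equation}\label{eq:defPhi}
\Phi(\zeta):=\sqrt{2\pi}\,\psi(-\zeta)\quad\text{for }\zeta>0,\qquad\Phi(\zeta):=\sqrt{2\pi}\,\ee^{\pi\ii\alpha/2}\psi(-\zeta)\quad\text{for }\zeta<0 .
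\end{equation}
Since $\cS=1+\cB\cS$, on $(0,\infty)^2$ the kernel $R_x$ is the kernel $B_x^w$ of \eqref{eq:Kw}.

\subsection{Differential equations}

\begin{prop}\label{prop:identities}
The following identities hold:
\begin{align}
R_x'(\lambda,\nu)&=\psi(\lambda)\psi(\nu),\label{eq:dR}\\
(\lambda-\nu)R_x(\lambda,\nu)&=\psi(\lambda)\psi'(\nu)-\psi'(\lambda)\psi(\nu),\label{eq:CD}\\
\psi''&=(U+2r'-\lambda)\psi,\label{eq:schr}\\
\partial_sr&=-\int_0^\infty\psi^2\,\partial_s\sigma\dd\lambda .\label{eq:dsr}
\end{align}
\end{prop}

\begin{proof}
Let $f$ and $\lambda f$ belong to $X$. By \eqref{eq:growth}, $\cB f$ and $\cS f=f+\cB\cS f$ have the same property. The two forms of \eqref{eq:B} say that
\begin{equation}\label{eq:Brules}
\cB'f=\phi\langle\phi,f\rangle,\qquad\lambda\cB f-\cB(\lambda f)=\phi\langle\phi',f\rangle-\phi'\langle\phi,f\rangle .
\end{equation}
From $\cS'=\cS\cB'\cS$ and $[\lambda,\cS]=\cS[\lambda,\cB]\cS$ we obtain
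\begin{equation}\label{eq:Srules}
\cS'f=\psi\langle\psi,f\rangle,\qquad\lambda\cS f-\cS(\lambda f)=\psi\langle\chi,f\rangle-\chi\langle\psi,f\rangle .
\end{equation}
In particular $\psi'=\chi+r\psi$.

Take $f=B_x(\cdot,\nu)$. Then $f'=\phi(\nu)\phi$ and $(\lambda-\nu)f=\phi'(\nu)\phi-\phi(\nu)\phi'$. Moreover $\langle\psi,f\rangle=\psi(\nu)-\phi(\nu)$ and $\langle\chi,f\rangle=\chi(\nu)-\phi'(\nu)$. The first rule in \eqref{eq:Srules} now gives \eqref{eq:dR}. The second gives $(\lambda-\nu)R_x=\psi(\lambda)\chi(\nu)-\chi(\lambda)\psi(\nu)$, which is \eqref{eq:CD} because $\chi=\psi'-r\psi$.

Next let $q:=\langle\psi,\phi'\rangle=\langle\chi,\phi\rangle$. Then $r'=2q+r^2$, and \eqref{eq:Srules} yields
\[
\chi'=q\psi+U\psi-\cS(\lambda\phi)=(U-\lambda+2q)\psi-r\chi .
\]
Hence $\psi''=\chi'+r'\psi+r\chi+r^2\psi=(U-\lambda+2r')\psi$, which is \eqref{eq:schr}.

Finally, $\partial_s\sigma=-\partial_sw=\sigma w$, so $(\partial_s\cB)f=-\cB(\sigma f)$. Thus $\partial_s\psi=-\cS\cB(\sigma\psi)=\sigma\psi-\cS(\sigma\psi)$, and
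\[
\partial_sr=\langle\partial_s\psi,\phi\rangle-\langle\sigma\psi,\phi\rangle=-\langle\cS(\sigma\psi),\phi\rangle=-\langle\sigma\psi,\psi\rangle .
\]
This is \eqref{eq:dsr}.
\end{proof}

By \eqref{eq:CD} and \eqref{eq:defPhi}, with $\lambda=4u/x^2$ and $\nu=4v/x^2$,
\begin{equation}\label{eq:KR}
\Ka(u,v)=\frac4{x^2}\sqrt{\sigma(\lambda)\sigma(\nu)}\,R_x(\lambda,\nu),\qquad
\Ka^{(1)}(u,v)=\frac2x\sqrt{\sigma(\lambda)\sigma(\nu)}\,\psi(\lambda)\psi(\nu).
\end{equation}
Since $R_x=B_x^w$, the first formula identifies $\Ka$ with the kernel of the conditionally thinned Bessel process given in \cite{CGl}.

\subsection{Proof of Theorem~\ref{thm:Phi}}

We have $r=\Boh(\ee^{-s})$, so integrating \eqref{eq:dsr} over $(s,\infty)$ shows that the second term of \eqref{eq:p} equals $r$. That is,
\begin{equation}\label{eq:pr}
\mathsf p=r-\frac{4\alpha^2-1}{8x}.
\end{equation}
We may differentiate that term in $x$ under the integral signs, because $\psi$ and $\psi'$ are bounded in $X$ uniformly for $s\geq s_0$ and locally uniformly in $x$, while $0\leq\partial_s\sigma\leq\ee^{-s-\lambda^m}$. Inserting the resulting expression for $r'$ in \eqref{eq:schr} gives \eqref{eq:nonlocal}.

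All three asymptotic formulas come from one bound. We have $|\phi_\xi(\lambda)|\leq CM_\xi(-\lambda)$, and
\[
M_\xi\leq\max\{1,(\xi/x)^{\alpha+1/2}\}\,M_x\qquad\text{for }0<\xi\leq x.
\]
For $\zeta>0$ this holds because $\tau^{-\alpha}I_\alpha(\tau)$ increases. For $\zeta<0$ it holds because $M_\xi/M_x$ is the $(\alpha+\frac12)$-th power of a number in $[\xi/x,1]$. Also $|\langle\phi_\xi,f\rangle|\leq C\ee^{-s}\xi^{\alpha+1/2}\|f\|_X$ by \eqref{eq:growth}. Integrating in $\xi$, we find that for bounded $x$
\begin{equation}\label{eq:envelope}
|(\cB f)(\lambda)|\leq C\ee^{-s}x^{\alpha+3/2}\|f\|_X\,M_x(-\lambda).
\end{equation}
Since $\psi=\phi+\cB\psi$ and $\|\psi\|_X\leq Cx^{\alpha+1/2}$, this proves \eqref{eq:smallx}.

Now fix $s$ and $x$. The second rule in \eqref{eq:Brules} with $f=\psi$, followed by \eqref{eq:envelope} with $f=\lambda\psi$, gives
\begin{equation}\label{eq:large}
\psi=\phi-\frac r\lambda\,\phi'+\frac{q\phi+\cB(\lambda\psi)}{\lambda}=\phi-\frac r\lambda\,\phi'+\Boh\Big(\frac{M_x(-\lambda)}{|\lambda|}\Big).
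\end{equation}
Put $\mathsf p_0:=-(4\alpha^2-1)/(8x)$. By the large argument expansions of $J_\alpha$ and $I_\alpha$,
\begin{alignat*}{2}
\phi&=\frac{\cos\vartheta+\mathsf p_0\lambda^{-1/2}\sin\vartheta+\Boh(\lambda^{-1})}{\sqrt\pi\,\lambda^{1/4}},\qquad&\phi'&=\frac{-\lambda^{1/2}\sin\vartheta+\Boh(1)}{\sqrt\pi\,\lambda^{1/4}},\qquad\lambda\to+\infty,\\
\phi&=\ee^{x|\lambda|^{1/2}}\,\frac{1+\mathsf p_0|\lambda|^{-1/2}+\Boh(\lambda^{-1})}{2\sqrt\pi\,|\lambda|^{1/4}},&\phi'&=\big(|\lambda|^{1/2}+\Boh(1)\big)\phi,\qquad\lambda\to-\infty .
\end{alignat*}
Substituting in \eqref{eq:large} and using $\mathsf p=\mathsf p_0+r$, we obtain \eqref{eq:minus} and \eqref{eq:plus}. \qed

\begin{remark}\label{rem:sharp}
Since $r\geq\langle\phi,\phi\rangle>0$, formula \eqref{eq:large} shows that $\psi\neq0$ at the large positive zeros of $\phi$. So no relative error bound is possible in \eqref{eq:smallx} at those points. Nor can $\psi_\xi(\lambda)=\Boh(\xi^{\alpha+1/2})$ hold as $\xi\to0^+$ uniformly for $s\in\R$, for a fixed $\lambda>0$. Indeed, by \eqref{eq:dR},
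\[
\int_0^x\psi_\xi(\lambda)^2\dd\xi=R_x(\lambda,\lambda)=\sum_{k\geq0}\big[B_x(wB_x)^k\big](\lambda,\lambda),
\]
and each term of the series is nonnegative and tends to $B_x(\lambda,\lambda)>0$ as $s\to-\infty$.
\end{remark}

\section{Asymptotic analysis of the undeformed kernel}\label{sec:undeformed}

The dilation $y\mapsto t^{1/m}y$ preserves $x$, $x_n$, $ac_V$, $\mathsf L_n$ and the left-hand sides in Theorem~\ref{thm:kernel}. We may therefore assume from now on that $t=1$. Then \eqref{eq:constants} gives
\begin{equation}\label{eq:t1}
x^2=4c_V,\qquad x_n^2=4c_n,\qquad x_n-x=\frac{\alpha}{n\sqrt a}\quad\text{for large }n.
\end{equation}

\subsection{The classical asymptotics}

For small $y>0$ set
\[
\theta(y):=\pi\mu_V([0,y])=x\sqrt y\,(1+\Boh(y)),\qquad\beta(y):=\arcsin\sqrt{y/a}.
\]
Both are odd analytic functions of $\sqrt y$. Hence the matrix
\[
\mathbf E(y):=\sqrt{\frac{\theta}{\sin2\beta}}\begin{pmatrix}\cos((\alpha+1)\beta)&\theta^{-1}\sin((\alpha+1)\beta)\\-\cos((\alpha-1)\beta)&-\theta^{-1}\sin((\alpha-1)\beta)\end{pmatrix}
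\]
is analytic at $y=0$, and $\det\mathbf E=1$. Let $\mathbf D_n:=\operatorname{diag}(n^{1/2},n^{-1/2})$ and $\mathbf j(\tau):=(J_\alpha(\tau),\tau J_\alpha'(\tau))^T$.

\begin{prop}[\cite{Van,CGh}]\label{prop:classical}
Under Assumption~\ref{as:V} there is $\delta>0$ with the following property. For large $n$ there is a $2\times2$ matrix function $\mathbf R_n$, analytic on the disk $|y|<\delta$, with $\det\mathbf R_n=1$ and $\mathbf R_n=\mathbf I+\Boh(n^{-1})$ uniformly there, such that for $0<y,z<\delta$
\[
\hK_n(y,z\mid\infty)=\frac{\det\big(\mathbf f_n(y),\mathbf f_n(z)\big)}{2(y-z)},\qquad\mathbf f_n(y):=\mathbf R_n(y)\,\mathbf E(y)\,\mathbf D_n\,\mathbf j(n\theta(y)).
\]
\end{prop}

This is the Christoffel--Darboux formula combined with the usual asymptotics in the Bessel region. Up to a constant diagonal matrix, $\mathbf f_n$ is $y^{\alpha/2}\ee^{-nV/2}(p_n,p_{n-1})^T$. The matrix $\mathbf E$ is the analytic prefactor of the Bessel parametrix, and $\mathbf R_n$ solves the final small norm problem. The formula is \cite[Proposition~5.3]{Van}, and it is written in trigonometric form in \cite[(4.4)]{HO}, with the angle $\arccos(2y/a-1)=\pi-2\beta$. In those two papers the potential comes from rescaling a fixed weight. The same analysis for every $V$ in Assumption~\ref{as:V} is carried out in \cite{CGh} (the Laguerre-type case, with $W=0$ and no interior singularities); see also \cite[Section~4]{LMZ}.

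\subsection{Estimates near the hard edge and near infinity}

Let
\[
K_n(\lambda,\nu):=n^{-2}\,\hK_n(\lambda/n^2,\nu/n^2\mid\infty).
\]

\begin{lemma}\label{lem:local}
For large $n$ and $0<\lambda,\nu\leq n$,
\[
|K_n(\lambda,\nu)-B_{x_n}(\lambda,\nu)|\leq Cn^{-2}\eta(\lambda)\eta(\nu).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\lambda\neq\nu$. Put $y=\lambda/n^2$ and $z=\nu/n^2$, so that $y,z\leq1/n$. By Cauchy's estimate, the derivative of $\mathbf R_n$ is $\Boh(n^{-1})$ near the origin. Therefore
\[
(\mathbf R_n\mathbf E)(y)^{-1}(\mathbf R_n\mathbf E)(z)=\mathbf I+(z-y)\mathbf T,\qquad\mathbf T=(\mathbf E^{-1}\partial_y\mathbf E)(0)+\Boh(n^{-1}).
\]
The $(2,1)$ entry of $\mathbf E^{-1}\partial_y\mathbf E$ is $\mathbf E_{11}^2\,\partial_y(\mathbf E_{21}/\mathbf E_{11})$. Since $\mathbf E_{11}(0)^2=x\sqrt a/2$ and $\mathbf E_{21}/\mathbf E_{11}=-1-2\alpha y/a+\Boh(y^2)$, we obtain
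\[
\mathbf D_n^{-1}\mathbf T\mathbf D_n=-\frac{n\alpha x}{\sqrt a}\begin{pmatrix}0&0\\1&0\end{pmatrix}+\Boh(1).
\]
Define $\tilde\lambda$ by $n\theta(y)=x\tilde\lambda^{1/2}$, and $\tilde\nu$ in the same way. By \eqref{eq:B},
\[
\det\big(\mathbf j(n\theta(y)),\mathbf j(n\theta(z))\big)=2(\tilde\lambda-\tilde\nu)B_x(\tilde\lambda,\tilde\nu).
\]
As $\det(\mathbf R_n\mathbf E\mathbf D_n)=1$, Proposition~\ref{prop:classical} now gives
\[
K_n(\lambda,\nu)=\frac{\tilde\lambda-\tilde\nu}{\lambda-\nu}\,B_x(\tilde\lambda,\tilde\nu)+\frac{\alpha}{n\sqrt a}\,\phi_x(\tilde\lambda)\phi_x(\tilde\nu)+\Boh\big(n^{-2}\eta(\tilde\lambda)\eta(\tilde\nu)\big).
\]
The function $\theta(y)^2/x^2=y+\Boh(y^2)$ is analytic at $0$. Hence $\tilde\lambda=\lambda(1+\Boh(\lambda n^{-2}))$, and the difference quotient above is $1+\Boh((\lambda+\nu)n^{-2})$. By \eqref{eq:growth}, we may drop this quotient and the tildes at the cost of an error $\Boh(n^{-2}\eta(\lambda)\eta(\nu))$. By \eqref{eq:B} and \eqref{eq:t1}, what remains is $B_x+(x_n-x)\partial_xB_x$. By Taylor's formula and \eqref{eq:growth}, this differs from $B_{x_n}$ by an error of the same size.
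\end{proof}

\begin{lemma}\label{lem:far}
There are $b,c>0$ such that $\int_b^\infty\hK_n(y,y\mid\infty)\dd y=\Boh(\ee^{-cn})$.
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial of degree less than $n$, and let $y\geq2$. Expanding $P$ in the Legendre polynomials of $[1,2]$, we get
\[
P(y)^2\leq(C_1y)^{2n}\int_1^2P(z)^2\dd z\leq(C_2y)^{2n}\int_0^\infty P(z)^2z^\alpha\ee^{-nV(z)}\dd z .
\]
The choice $P=\sum_{j<n}p_j(y)p_j$ gives $\hK_n(y,y\mid\infty)\leq(C_2y)^{2n}y^\alpha\ee^{-nV(y)}$. Since $V$ grows at least linearly, this is at most $\ee^{-cny}$ for $y\geq b$ if $b$ is large.
\end{proof}

\section{Conclusion of the main results}\label{sec:conclusion}

\subsection{The kernel: proof of Theorem~\ref{thm:kernel}}

Set
\[
Q_n(\lambda):=n^{2m}Q(\lambda/n^2),\qquad w_n(\lambda):=1-\sigma_n(\lambda/n^2)=\frac1{1+\ee^{s+Q_n(\lambda)}} .
\]
Because $Q>0$, we have $w_n\leq\rho$ for all $n$. We apply \eqref{eq:Kw} twice. Let $A_n,k_{n,\nu}$ belong to the pair $(K_n,w_n)$, and let $A,k_\nu$ belong to the pair $(B_{x_n},w)$. We claim that, for large $n$ and $0<\nu\leq n$,
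\begin{equation}\label{eq:close}
\|A_n-A\|_{\rm HS}+|\tr A_n-\tr A|\leq C\ee^{-s}n^{-2},\qquad\|k_{n,\nu}-k_\nu\|_{L^2}\leq Cn^{-2}\eta(\nu).
\end{equation}

On $(0,n]$ we have $Q_n(\lambda)=\lambda^m(1+\Boh(\lambda n^{-2}))\geq\lambda^m/2$. There $\sqrt{w_n}$ and $\sqrt w$ are at most $\ee^{-s/2-\lambda^m/4}$, and by the mean value theorem they differ by at most $Cn^{-2}\lambda^{m+1}\ee^{-s/2-\lambda^m/4}$. Combining this with Lemma~\ref{lem:local} and \eqref{eq:growth}, we obtain for $0<\lambda,\nu\leq n$
\[
|A_n(\lambda,\nu)-A(\lambda,\nu)|\leq C\ee^{-s}n^{-2}g(\lambda)g(\nu),\qquad|k_{n,\nu}(\lambda)-k_\nu(\lambda)|\leq Cn^{-2}g(\lambda)\eta(\nu),
\]
where $g(\lambda):=(1+\lambda^{m+1})\ee^{-\lambda^m/4}\eta(\lambda)$ belongs to $L^2(0,\infty)$.

Beyond $n$ both operators are negligible:
\begin{equation}\label{eq:tail}
\int_n^\infty\big(A_n(\lambda,\lambda)+A(\lambda,\lambda)\big)\dd\lambda\leq C\ee^{-s-cn}.
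\end{equation}
For $A$ this follows from \eqref{eq:growth}. For $A_n$, take $b$ from Lemma~\ref{lem:far}. On $(0,b]$ we have $Q(y)\geq cy^m$. Hence $w_n\leq\ee^{-s-cn}$ on $[n,bn^2]$, while $\int_0^\infty K_n(\lambda,\lambda)\dd\lambda=n$. On $[bn^2,\infty)$ we use $w_n\leq\ee^{-s}$ and Lemma~\ref{lem:far}. This proves \eqref{eq:tail}.

It follows that $\tr A_n$ and $\tr A$ are $\Boh(\ee^{-s})$. Also $K_n(\nu,\nu)$ and $B_{x_n}(\nu,\nu)$ are $\Boh(\eta(\nu)^2)$ for $\nu\le n$. By \eqref{eq:CS} and \eqref{eq:tail}, the region where an integration variable exceeds $n$ therefore contributes $\Boh(\ee^{-s-cn})$ to the first estimate in \eqref{eq:close} and $\Boh(\ee^{-cn}\eta(\nu))$ to the second. The claim is proved.

Since $0\leq A_n,A\leq\rho$, the resolvent identity gives
\[
\|(1-A_n)^{-1}-(1-A)^{-1}\|\leq(1-\rho)^{-2}\|A_n-A\|_{\rm HS}\leq Cn^{-2}.
\]
Moreover $\|k_\nu\|_{L^2}\leq C\eta(\nu)$. Comparing the two instances of \eqref{eq:Kw} term by term, we conclude that
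\[
|K_n^{w_n}(\lambda,\nu)-R_{x_n}(\lambda,\nu)|\leq Cn^{-2}\eta(\lambda)\eta(\nu),\qquad0<\lambda,\nu\leq n .
\]
For bounded $\lambda$ we have $1-w_n(\lambda)=\sigma(\lambda)(1+\Boh(n^{-2}))$. So by Lemma~\ref{lem:gram}, for bounded $\lambda,\nu$,
\begin{equation}\label{eq:final}
\frac1{n^2}\hK_n\Big(\frac\lambda{n^2},\frac\nu{n^2}\,\Big|\,s\Big)=\sqrt{\sigma(\lambda)\sigma(\nu)}\,R_{x_n}(\lambda,\nu)+\Boh\big(n^{-2}(\lambda\nu)^{\alpha/2}\big).
\end{equation}
Take $(\lambda,\nu)=(u,v)/c_n$ and divide by $c_n=x_n^2/4$. By \eqref{eq:KR} with $x_n$ in place of $x$, the result is \eqref{eq:main1}.

To obtain \eqref{eq:main2}, recall that $\psi$ and $\psi'$ are bounded in $X$ uniformly for $s\geq s_0$. Thus \eqref{eq:dR} and Taylor's formula give
\[
R_{x_n}(\lambda,\nu)=R_x(\lambda,\nu)+\frac{\alpha x}{2n\sqrt{ac_V}}\,\psi(\lambda)\psi(\nu)+\Boh\big(n^{-2}\eta(\lambda)\eta(\nu)\big).
\]
Insert this in \eqref{eq:final}, take $(\lambda,\nu)=(u,v)/c_V$, divide by $c_V=x^2/4$, and use \eqref{eq:KR} again. \qed

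\subsection{The multiplicative statistic: proof of Corollary~\ref{cor:L}}

For any $x>0$ let $A(x):=\sqrt wB_x\sqrt w$. Its $x$-derivative has the rank one kernel $\sqrt{w(\lambda)}\phi(\lambda)\phi(\nu)\sqrt{w(\nu)}$, and its $s$-derivative is $-\frac12(\sigma A(x)+A(x)\sigma)$. The kernel of $A(x)(1-A(x))^{-1}$ is $\sqrt wR_x\sqrt w$. Jacobi's formula therefore gives
\[
\partial_x\log\det(1-A(x))=-r,\qquad\partial_s\log\det(1-A(x))=\int_0^\infty\sigma(\lambda)w(\lambda)R_x(\lambda,\lambda)\dd\lambda .
\]
We have $w=\partial_s\log\sigma$, and the determinant tends to $1$ as $s\to+\infty$. So the second formula and \eqref{eq:KR} show that $\La(s,x)=\det(1-A(x))$. The first formula and \eqref{eq:pr} then give the stated expression for $\partial_x\log\La$.

By Lemma~\ref{lem:gram}, $\mathsf L_n(s)=\det(1-A_n)$. With $A=A(x_n)$, the series $\log\det(1-A)=-\sum_{k\geq1}\tr A^k/k$ gives
\[
|\log\mathsf L_n(s)-\log\La(s,x_n)|\leq|\tr A_n-\tr A|+\sum_{k\geq2}\rho^{k-2}\big(\|A_n\|_{\rm HS}+\|A\|_{\rm HS}\big)\|A_n-A\|_{\rm HS},
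\]
which is $\Boh(\ee^{-s}n^{-2})$ by \eqref{eq:close}. Finally, replacing $x_n$ by $x$ changes $\log\La$ by $\Boh(\ee^{-s}n^{-1})$, because $r=\Boh(\ee^{-s})$. \qed

\end{document}
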